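\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Optimal order of higher integrability and a blowup example for the Stokes system with drifts in $L_\infty(BMO^{-1})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
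\maketitle

\begin{abstract}
\noindent
If a solenoidal drift has norm $\Gamma$ in $L_\infty(BMO^{-1})$, then weak solutions of the Stokes system with this drift satisfy locally $\nabla v\in L_p$ and $v\in L_\infty(L_p)$ for $p=2+c/\Gamma$. Nothing is assumed about the pressure or the size of $\Gamma$. The order $1/\Gamma$ is optimal. Moreover, a smooth solution of finite energy can become unbounded in finite time under a drift that lies in $L_\infty(L_3)$ and obeys a Type I bound.
\end{abstract}

\section{Introduction}

This paper deals with the three-dimensional linear system
\begin{equation}\label{sys}
\partial_t v+b\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0,
\end{equation}
for a velocity $v$ and a pressure $q$. The drift $b$ is prescribed, solenoidal, and belongs to $L_\infty(BMO^{-1})$. By this we mean that
\begin{equation}\label{drift}
b_j=d_{jl,l},\qquad d=-d^{T}\in L_\infty(BMO).
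\end{equation}
For a matrix $G$ put $(DG)_{ij}=d_{jl}G_{il}$. Then $b\cdot\nabla v=-\dv(D\nabla v)$, and this is how the drift term is understood. The class \eqref{drift} is invariant under the Navier--Stokes scaling. It contains the solenoidal fields in $L_\infty(L_3)$ and those with the Type I bound $|b|\le M/(|x|+\sqrt{-t})$. Hence local boundedness of solutions to \eqref{sys} would exclude Type I singularities of the Navier--Stokes equations. See Schonbek \& Seregin \cite{SchSer} for an approach to that problem through the linear system.

For the scalar equation without pressure, \eqref{drift} implies H\"older continuity, by Seregin, Silvestre, \v Sver\'ak \& Zlato\v s \cite{SSSZ} and Friedlander \& Vicol \cite{FV}. For \eqref{sys}, Silvestre \& Vicol \cite{SV} propagate H\"older continuity in a scale of critical classes, with a smallness condition at the endpoint. Dong \& Phan \cite{DP} prove $L_p$-estimates for coefficients of small mean oscillation, and Ibdah \cite{Ib} constructs fundamental solutions for subcritical drifts. Estimates of Meyers type are known for the stationary system \cite{Ph} and for generalised Stokes systems with bounded coefficients \cite{KMS,To,Ha}.

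For large time-dependent drifts \eqref{drift}, the best result known to us is that of Burczak \& Seregin \cite{BS}: if $q\in L_2$, then $|\nabla v|^2\in L\log L$ locally. Their constant is of order $1+\Gamma^5$, where $\Gamma$ is the norm of the drift. More is known when $b=v$. Choe \& Yang \cite{CY} state that $\nabla v\in L_{2+\delta}$ under a Morrey bound on the kinetic energy. Barker \cite{Ba} proves that $\nabla v\in L_{2+c/M}$ up to the first blowup time, for Leray--Hopf solutions in $\R^3$ whose weak $L_3$ norm stays below a large number $M$.

We obtain the exponent $2+c/\Gamma$ for all local weak solutions of the linear system and all drifts \eqref{drift}, and we show that only the value of $c$ can be improved. We also show that local boundedness fails, even for Type I drifts in $L_\infty(L_3)$. Thus neither the theorem of \cite{SSSZ} nor the $L_\infty(L_3)$ theorem of Escauriaza, Seregin \& \v Sver\'ak \cite{ESS} extends to \eqref{sys}. In our example $b\neq v$, so it is not a singular solution of the Navier--Stokes equations.

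\section{Main Results}

Our notation follows \cite{BS}. Thus $Q(z_0,R)=B(x_0,R)\times\,]t_0-R^2,t_0[$ for $z_0=(x_0,t_0)$, and the centre is omitted when it is the origin. The norm of $L_p(E)$ is $\|\cdot\|_{p,E}$. On a cylinder $Q$, the space $L_{p,\infty}(Q)$ has the norm $\|f\|_{p,\infty,Q}=\operatorname{ess\,sup}_t\|f(\cdot,t)\|_p$. Spatial means are written $[f]_E$ and space-time means $(f)_E$. We put
$$
\Gamma(z_0,R)=\operatorname*{ess\,sup}_{t_0-R^2<t<t_0}\ \sup_{B'\subset B(x_0,R)}\big[\,|d-[d]_{B'}|\,\big]_{B'},
$$
where $B'$ runs over balls and $|d|$ is the operator norm. Adding a skew-symmetric function of $t$ to $d$ does not change $\dv(D\nabla v)$, so we may always take $d$ integrable. The Leray projector in $\R^3$ is $P$. Constants $C(p)$ are bounded on bounded subsets of $[2,\infty[$.

\begin{definition}[Weak solution]\label{def}
A field $v$ is a weak solution to \eqref{sys} in a cylinder $Q$ if $v\in L_{2,\infty}(Q)$, $\nabla v\in L_2(Q)$, $\dv v=0$, and
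$$
\int_Q\big(v\cdot\partial_t\phi-(\nabla v+D\nabla v):\nabla\phi\big)\,dz=0
$$
for every solenoidal $\phi\in C_0^\infty(Q)$.
\end{definition}

The definition in \cite{BS} requires in addition a pressure $q\in L_2(Q)$. We state our first theorem at unit scale; the general case follows by translation and scaling.

\begin{theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let $v$ be a weak solution to \eqref{sys} in $Q(2)$, and let $\Gamma(0,2)\le\Gamma$ with $0<\Gamma<\infty$. If $2\le p\le 2+c_0/\Gamma$, then
\begin{equation}\label{mainest}
\|\nabla v\|_{p,Q(1)}+\frac{\|v\|_{p,\infty,Q(1)}}{(1+\Gamma)^2}
\le C(p)\big(\|\nabla v\|_{2,Q(2)}+\|v\|_{2,\infty,Q(2)}\big).
\end{equation}
\end{theorem}

The proof also gives the inequality of \cite{BS} with $\Gamma$ in place of $\Gamma^5$.

\begin{cor}\label{log}
Let $v$ be a weak solution in a neighbourhood of $\overline{Q(z_0,5r)}$, with pressure $q\in L_2$. Then
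\begin{multline*}
\int_{Q(z_0,r)}|\nabla v|^2\log\Big(1+\frac{|\nabla v|^2}{(|\nabla v|^2)_{Q(z_0,r)}}\Big)dz\\
\le C\big(1+\Gamma(z_0,5r)\big)\int_{Q(z_0,5r)}|\nabla v|^2dz+C\int_{Q(z_0,5r)}|q|^2dz .
\end{multline*}
\end{cor}

\begin{remark}\label{sharp}
Let $p_*(\Gamma)$ be the supremum of those $p$ for which every weak solution in $Q(2)$ with $\Gamma(0,2)\le\Gamma$ has $\nabla v\in L_p(Q(1))$. Theorem \ref{main} and the example in Appendix II give
$$
2+\frac{c_0}{\Gamma}\le p_*(\Gamma)\le 2+\frac4\Gamma\qquad\text{for all }\Gamma>0 .
$$
We do not determine $p_*(\Gamma)$ exactly. The same example shows that the linear growth in $\Gamma$ in Corollary \ref{log} is optimal.
\end{remark}

\begin{remark}
Let $b=v$ be a suitable weak solution of the Navier--Stokes equations with norm at most $\Gamma$ in $L_\infty(BMO^{-1})$. Theorem \ref{main} and the covering argument in Section 5 of \cite{CY} show that its singular set has parabolic Hausdorff dimension at most $\max\{0,1-2c_0/\Gamma\}$.
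\end{remark}

The solution in Appendix II is H\"older continuous. Unbounded solutions come from the following inviscid flow, which moves all of its energy to half the original length scale.

\begin{pro}\label{inv}
There exist solenoidal fields $b_0\in C_0^\infty(B(2)\times\,]0,1[)$ and $V\in\bigcap_k C^\infty([0,1];W^k_2(\R^3))$ such that $0\ne V(\cdot,0)\in C_0^\infty(\R^3)$ and
$$
\partial_tV+P(b_0\cdot\nabla V)=0,\qquad V(x,1)=2^{3/2}V(2x,0).
$$
\end{pro}

Our second theorem is the following.

\begin{theorem}\label{blow}
There are absolute constants $M_0$, $C_0$ such that for every $M\ge M_0$ there exist $b$, $d$, $v$, $q$, smooth in $\R^3\times[-1,0[$, which satisfy \eqref{sys}, \eqref{drift} and have the following properties.
\begin{itemize}
\item[(i)] For $-1\le t<0$, the field $b(\cdot,t)$ has compact support and
$$
\|b(\cdot,t)\|_3\le M,\qquad |b(x,t)|\le\frac{M}{|x|+\sqrt{-t}},\qquad |d(x,t)|\le M .
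$$
\item[(ii)] $v(\cdot,-1)\in C_0^\infty(\R^3)$, and $v\in L_{2,\infty}$, $\nabla v\in L_2$, $q\in L_2$ on $\R^3\times\,]-1,0[$.
\item[(iii)] For $p=2+C_0/M$ and every $0<r\le1$,
$$
v\notin L_{p,\infty}(Q(r)),\qquad \nabla v\notin L_p(Q(r)).
$$
\end{itemize}
In particular, $v$ is unbounded in every $Q(r)$.
\end{theorem}

So for large drifts both conclusions of Theorem \ref{main} have the optimal order, even in the much smaller class (i).

\section{Proof of Theorem \ref{main}}

We first prove an estimate in the whole space and then localise it.

Let $S=\R^3\times\,]-4,0[$. In this section, norms with no domain indicated are taken over $S$. Assume for now that
\begin{equation}\label{dglob}
\operatorname{supp}d(\cdot,t)\subset B(2),\qquad \|d(\cdot,t)\|_{BMO(\R^3)}\le\Gamma .
\end{equation}
By the John--Nirenberg inequality, $\|d(\cdot,t)\|_m\le C(m)\Gamma$ for all $m<\infty$.

The operator $\Pi=\nabla\Delta^{-1}P\dv$ is the orthogonal projection of matrix fields onto gradients of solenoidal fields, and $\dv\Pi=P\dv$. Put $\cD=\Pi D\Pi$. Write $D=\sum_{a=1}^3d_aE_a$, where the $d_a$ are scalar and the $E_a$ correspond to constant skew-symmetric matrices. Since $\Pi E_a\Pi=0$, we have $\cD=\sum_a[\Pi,d_a]E_a\Pi$. By the theorem of Coifman, Rochberg \& Weiss \cite{CRW}, the commutator of a smooth homogeneous singular integral with $d_a$ has norm at most $C(p)\|d_a\|_{BMO}$ in $L_p(\R^3)$. Together with skew-symmetry, this gives
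\begin{equation}\label{Dbound}
\|\cD G\|_p\le C(p)\Gamma\|G\|_p,\qquad \int_S\cD G:G\,dz=0 .
\end{equation}

For $\lambda>0$ let $\cS_\lambda F=\nabla u$, where $\partial_tu-\lambda\Delta u=P\dv F$ and $u(\cdot,-4)=0$. After $F$ is extended by zero, $\cS_\lambda$ is given by the Fourier multiplier $-|\xi|^2(i\tau+\lambda|\xi|^2)^{-1}\Pi(\xi)$. The multiplier of $I+2\lambda\cS_\lambda$ is therefore the unitary matrix
$$
I-\Pi(\xi)+\frac{i\tau-\lambda|\xi|^2}{i\tau+\lambda|\xi|^2}\,\Pi(\xi).
$$
From this and the $L_p$ theory of the heat equation we get, uniformly in $\lambda$,
\begin{equation}\label{Sbound}
\|(I+2\lambda\cS_\lambda)F\|_2\le\|F\|_2,\qquad \|\lambda\cS_\lambda F\|_p\le C(p)\|F\|_p .
\end{equation}
For small $\Gamma$ we also need the following bound, proved in Appendix I:
\begin{equation}\label{linp}
\|\cS_1\cD G\|_p\le C_1\,p\,\Gamma\|G\|_p\qquad\text{if } p\ge2\text{ and } G=\Pi G\in L_2\cap L_p .
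\end{equation}

\begin{lemma}\label{glob}
There is an absolute constant $c_1\in\,]0,1/2]$ with the following property. Assume \eqref{dglob}, and let $F,G\in L_2(S)$ satisfy $G=\cS_1(\cD G+F)$.
\begin{itemize}
\item[(i)] If $2\le p\le2+c_1/\Gamma$ and $F\in L_p$, then $\|G\|_p\le C(p)\|F\|_p$.
\item[(ii)] If $2\le p\le 2+c_1/(1+\Gamma)$ and $F\in L_{5/2}$, then
$$\|G\|_p\le C\|G\|_2^{1-\theta}\|F\|_{5/2}^\theta,\qquad \theta=5(p-2)/p.$$
\end{itemize}
\end{lemma}

The method goes back to Bojarski \cite{Bo} and Meyers \cite{Me}. To get the right dependence on $\Gamma$ we apply a Cayley transform to both operators involved, as in the iteration of Eyre \& Milton \cite{EM}.

\begin{proof}
Let $\cA=I+\cD$. Choose $\lambda=C(1+\Gamma)\ge2$ so that $\cA$ has norm at most $\lambda/2$ in $L_p$ for $2\le p\le5/2$. The equation for $G$ can be rewritten as $G=\cS_\lambda((\cA-\lambda)G+F)$. Hence $H=(\cA+\lambda)G=(\cA-\lambda)G+2\lambda G$ satisfies
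$$
H=TH+2\lambda\cS_\lambda F,\qquad T=(I+2\lambda\cS_\lambda)(\cA-\lambda)(\cA+\lambda)^{-1}.
$$
By \eqref{Dbound}, for every $G'\in L_2$,
$$
\|(\cA-\lambda)G'\|_2^2=\|(\cA+\lambda)G'\|_2^2-4\lambda\|G'\|_2^2\le\Big(1-\frac1\lambda\Big)\|(\cA+\lambda)G'\|_2^2 .
$$
So by \eqref{Sbound} the norm of $T$ is at most $e^{-1/(2\lambda)}$ in $L_2$, and at most an absolute constant $e^{C_2}\ge1$ in $L_{5/2}$. Note that $1/p=(1-\theta)/2+2\theta/5$. By the Riesz--Thorin theorem there is an absolute $c_2\in\,]0,1/2]$ such that
$$
\|T\|_{L_p\to L_p}\le e^{-1/(4\lambda)}\qquad\text{for }2\le p\le2+c_2/(1+\Gamma).
$$
For these $p$ the series $H=\sum_kT^k(2\lambda\cS_\lambda F)$ converges both in $L_2$ and in $L_p$. Thus $\|H\|_p\le C\lambda\|F\|_p$ and $\|G\|_p\le2\lambda^{-1}\|H\|_p\le C\|F\|_p$.

Next, let $n=\lceil4\lambda\rceil$ and
$$H_n=H-T^nH=\sum_{k<n}T^k(2\lambda\cS_\lambda F).$$
The first expression gives $\|H_n\|_2\le3\lambda\|G\|_2$ and $\|H\|_p\le2\|H_n\|_p$. The second gives $\|H_n\|_{5/2}\le C\lambda e^{C_2n}\|F\|_{5/2}$. Since $n\theta\le C$, H\"older's inequality proves (ii) for any $c_1\le c_2$.

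If $\Gamma\ge1/(8C_1)$ and $c_1\le c_2/(1+8C_1)$, the range in (i) has already been covered. If $\Gamma<1/(8C_1)$ and $c_1\le1/(4C_1)$, then $C_1p\,\Gamma\le1/2$ in that range. By \eqref{linp}, the series $G=\sum_k(\cS_1\cD)^k\cS_1F$ then converges in $L_2\cap L_p$, and (i) follows.
\end{proof}

Now let $v$ be as in Theorem \ref{main}. Replace $d$ by $\eta\,(d-[d]_{B(2)})$, where $\eta\in C_0^\infty(B(7/4))$ equals $1$ on $B(3/2)$. The equation in $Q(3/2)$ is unchanged. The new tensor has norm at most $C\Gamma$ in $BMO(\R^3)$. Indeed, on a ball of radius $r<1/8$ meeting $B(7/4)$, the mean of $|d-[d]_{B(2)}|$ is at most $C\Gamma\log(1/r)$ and the oscillation of $\eta$ is at most $Cr$; on larger balls the $L_1$ bound suffices. So we may assume \eqref{dglob}, at the cost of changing absolute constants.

Let $1\le\rho<R\le3/2$ and $2\le s\le p\le5s/4$. Suppose that
$$
N=\|\nabla v\|_{s,Q(R)}+\|v\|_{s,\infty,Q(R)}<\infty,
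$$
and put $N_0=\|\nabla v\|_{2,Q(R)}+\|v\|_{2,Q(R)}\le CN$. Constants may now depend on $s,\rho,R$, but not on $\Gamma$. The multiplicative inequality gives $\|v\|_{5s/3,Q(R)}\le CN$.

To avoid the pressure we cut off the vorticity, as in Kwon \cite{Kw}. Let $\varphi\in C_0^\infty(B(R)\times\,]-R^2,0])$ equal $1$ on $Q(\rho)$. Put $\cB=\rot(-\Delta)^{-1}$ and
$$
P_\varphi g=\cB(\varphi\rot g)=P(\varphi g)-\cB(\nabla\varphi\times g).
$$
The field $u=P_\varphi v$ is solenoidal in $\R^3$, and
\begin{gather*}
u=\varphi v+h,\qquad h=\nabla(-\Delta)^{-1}(\nabla\varphi\cdot v)-\cB(\nabla\varphi\times v),\\
\nabla u=\varphi\nabla v+Z,\qquad Z=v\otimes\nabla\varphi+\nabla h .
\end{gather*}
The estimates for singular integrals and Riesz potentials give
\begin{equation}\label{Z}
\|Z\|_2\le CN_0,\qquad \|Z\|_{5s/3}+\|h\|_{2,\infty}+\|h\|_{p,\infty}\le CN .
\end{equation}

Let $\Sigma=\nabla v+D\nabla v$. Definition \ref{def} implies $\partial_t\rot v=\rot\dv\Sigma$. Hence
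$$
\partial_tu=P\dv(\varphi\Sigma)+f,\qquad f=P_{\partial_t\varphi}v-P(\Sigma\nabla\varphi)-\cB(\nabla\varphi\times\dv\Sigma).
$$
The field $f$ is solenoidal. It is a sum of operators of order $0$ and $-1$ applied to products of $v$ or $\Sigma$ with derivatives of $\varphi$. Therefore $\|f\|_m\le C(m)(\|v\|_{m,Q(R)}+\|\Sigma\|_{m,Q(R)})$ for $3/2<m<\infty$. By H\"older's inequality,
$$
\|f\|_{7/4}\le C(1+\Gamma)N_0,\qquad\|f\|_{7s/8}\le C(1+\Gamma)N .
$$

Let $\mu=(1+\Gamma)^2$, and let $w$ solve $\partial_tw-\mu\Delta w=f$ with $w(\cdot,-4)=0$. Suppose $m\ge7/4$ and $\delta=1/m-1/n\in[0,6/35]$. As maps from $L_m(\R^3)$ to $L_n(\R^3)$, the operators $e^{\mu t\Delta}$ and $\nabla e^{\mu t\Delta}$ have norms at most $Ct^{-3\delta/2}$ and $C\mu^{-1/2}t^{-1/2-3\delta/2}$. Since $\delta<1/5$ and $3\delta/2<1-1/m$, Young's inequality in time gives
$$\|w\|_{n,\infty}+(1+\Gamma)\|\nabla w\|_n\le C\|f\|_m.$$
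We use this with $(m,n)=(7/4,2)$, $(7s/8,5s/4)$ and $(7s/8,p)$:
\begin{equation}\label{w}
\|\nabla w\|_2\le CN_0,\qquad\|\nabla w\|_{5s/4}\le CN,\qquad\|w\|_{p,\infty}\le C(1+\Gamma)N .
\end{equation}

Put $G=\nabla(u-w)$. Then $\varphi\nabla v=G+\nabla w-Z$, so $\|G\|_2\le CN_0$ and
\begin{equation}\label{uw}
(\partial_t-\Delta)(u-w)=P\dv(\cD G+F),\quad F=(1-\mu+\cD)\nabla w-Z-DZ .
\end{equation}
By uniqueness for the heat equation, $G=\cS_1(\cD G+F)$. By \eqref{Dbound}, \eqref{Z} and \eqref{w},
$$
\|F\|_n\le C(1+\Gamma)^2N\qquad\text{for }2\le n\le5s/4 .
$$
Each component $\vartheta$ of $u-w$ solves a heat equation with right-hand side in divergence form. The usual test with $|\vartheta|^{p-2}\vartheta$ gives $\|u-w\|_{p,\infty}\le C\|\cD G+F\|_p$. Consequently,
\begin{equation}\label{step}
\|\nabla v\|_{p,Q(\rho)}+(1+\Gamma)^{-2}\|v\|_{p,\infty,Q(\rho)}\le C(\|G\|_p+N).
\end{equation}

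Suppose first that $p\le2+c_1/(1+\Gamma)$, and take $s=2$, $\rho=1$, $R=3/2$. Since $(1+\Gamma)^{2\theta}\le C$, Lemma \ref{glob}(ii) gives $\|G\|_p\le CN_0^{1-\theta}N^\theta$, and \eqref{step} yields \eqref{mainest}. By interpolation, $\nabla w$ and $Z$ obey the same bound as $G$. We record for later use that
\begin{equation}\label{interp}
\|\nabla v\|_{p,Q(1)}\le CN_0^{1-\theta}N^\theta\qquad\text{for }2\le p\le2+c_1/(1+\Gamma).
\end{equation}
This covers all $p\le2+c_1/(2\Gamma)$ when $\Gamma\ge1$.

If $\Gamma<1$ and $p\le2+c_1/\Gamma$, Lemma \ref{glob}(i) gives $\|G\|_p\le CN$. So \eqref{step} raises the exponent from $s$ to any $p\le5s/4$ in this range. We iterate from $s=2$, with radii decreasing from $3/2$ to $1$. The number of steps depends only on the final exponent, and Theorem \ref{main} follows.

\section{Proof of Corollary \ref{log}}

We may take $z_0=0$ and $r=1$. Let $\Gamma=\Gamma(0,5)$, $X=\|\nabla v\|^2_{2,Q(5)}$ and $Y=\|q\|_{2,Q(5)}^2$. Solenoidal test fields have zero spatial mean, so $\bar v=v-[v]_{B(2)}(t)$ is also a weak solution. The local energy estimate (3.9) of \cite{BS} gives
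$$
\|\bar v\|_{2,\infty,Q(2)}^2\le C(1+\Gamma)X+CY .
$$
We apply \eqref{interp} to $\bar v$ with $p=2+2\varepsilon$, where $\varepsilon=c/(1+\Gamma)$ and $c$ is a small absolute constant. Here $\theta\le5\varepsilon$, and $N_0^2\le CX$ by the Poincar\'e inequality. For $g=|\nabla v|^2$ we obtain
$$
\|g\|_{1+\varepsilon,Q(1)}\le CX(1+\Gamma+Y/X)^{5\varepsilon}.
$$
Let $\bar g=(g)_{Q(1)}\le X$; we may assume $\bar g>0$. Jensen's inequality for the probability measure proportional to $g\,dz$ gives
\begin{align*}
\big(g\log(1+g/\bar g)\big)_{Q(1)}&\le\frac{\bar g}{\varepsilon}\log\Big(2\big((g/\bar g)^{1+\varepsilon}\big)_{Q(1)}\Big)\\
&\le\frac{2\bar g}\varepsilon\log\frac{CX}{\bar g}+10\,\bar g\log\Big(1+\Gamma+\frac YX\Big).
\end{align*}
Since $\log a\le a$, the right-hand side is at most $C(1+\Gamma)X+CY$.

\section{Proof of Proposition \ref{inv}}

We store the energy in the swirl of an axisymmetric field and let the pressure carry it between two disjoint regions. This idea is modelled on Scheffer's singular solutions of the Navier--Stokes inequality \cite{Sch}; see also O\.za\'nski \cite{Oz}. Here an equation has to be solved exactly, and no energy may be left behind.

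Write $x'=(x_1,x_2,0)$, $\rho=|x'|$ and $x^\perp=e_3\times x$. We identify a smooth axisymmetric scalar function on $\R^3$ with a smooth function of $y=(y',y_5)\in\R^4\times\R$, radial in $y'$, through $\rho=|y'|$ and $x_3=y_5$. For such a function $k$ with compact support, let $\psi$ be its Newtonian potential in $\R^5$. Thus $-\psi_{,\rho\rho}-3\rho^{-1}\psi_{,\rho}-\psi_{,33}=k$. Put $\cT k=\psi_{,33}$. Outside the support of $k$, the function $\cT k$ is the convolution of $k$ in $\R^5$ with the even kernel
\begin{equation}\label{kernel}
\frac{3}{8\pi^2}\,\frac{4y_5^2-|y'|^2}{|y|^7}.
\end{equation}
The field
$$
kx'+\nabla(\rho\psi_{,\rho}+2\psi)=-(\cT k)\,x'+(\rho\psi_{,\rho3}+2\psi_{,3})\,e_3
$$
is solenoidal and square integrable in $\R^3$, so it equals $P(kx')$.

We look for $V$ and $b_0$ in the form
$$
V=w\,x^\perp+P(kx'),\qquad b_0=\Omega\,x^\perp,
$$
where $w,k,\Omega$ are smooth, axisymmetric and compactly supported. Both fields are solenoidal. By axial symmetry,
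$$b_0\cdot\nabla V=\Omega\,e_3\times V=-\Omega\big(wx'+(\cT k)x^\perp\big).$$
Hence the equation for $V$ holds provided that
\begin{equation}\label{wk}
\partial_tw=\Omega\,\cT k,\qquad\partial_tk=\Omega\,w .
\end{equation}

Let $E_1\subset\R^5$ be the closed ball of radius $1/10$ centred at $(0,1)\in\R^4\times\R$, and let $E_2=\frac12E_1$. The kernel \eqref{kernel} is smooth and positive on $E_1-E_2$.

\begin{lemma}\label{profile}
There are nonzero axisymmetric functions $k_j\ge0$, $j=1,2$, supported in the interior of $E_j$ and with $\sqrt{k_j}$ smooth, such that
\begin{equation}\label{match}
(k_2\cT k_1)(y/2)=32\,(k_1\cT k_2)(y).
\end{equation}
\end{lemma}

\begin{proof}
Fix a nonzero smooth axisymmetric $\chi\ge0$ supported in the interior of $E_1$. Put $k_2(y)=\chi^2(2y)$, so that $\cT k_2>0$ on $E_1$. For axisymmetric $m\in C(E_1)$ define
$$
(Lm)(y)=\frac{\cT(\chi^2m)(y/2)}{32\,\cT k_2(y)},\qquad \ell(m)=\int\chi^2m\,\cT k_2\,dy .
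$$
The operator $L$ has a smooth nonnegative kernel. A change of variables and the evenness of \eqref{kernel} give
$$\ell(Lm)=\int k_2\,\cT(\chi^2m)\,dy=\ell(m).$$
So $L$ maps the closed convex set $\{m\ge0,\ \ell(m)=1\}$ into itself. On this set $\int\chi^2m\,dy$ is bounded, so the image is precompact in $C(E_1)$. Schauder's theorem gives a fixed point $m=Lm$, which is smooth and strictly positive. Take $k_1=\chi^2m$.
\end{proof}

The time dependence is supplied by the next lemma.

\begin{lemma}\label{ode}
For every $\varepsilon>0$ there are smooth functions $s_j\ge0$, $\beta_j$, $\gamma_j$ on $[0,1]$, $j=1,2$, such that $|\beta_j|\le\varepsilon$ and, with $\alpha_j=\beta_js_j$,
$$
\alpha_1'=\gamma_1s_1,\quad s_1'=\gamma_1\alpha_2,\qquad\alpha_2'=\gamma_2s_2,\quad s_2'=\gamma_2\alpha_1 .
$$
Moreover, $\gamma_j=0$ wherever $s_j=0$, the functions $\beta_j,\gamma_j$ vanish near $t=0$ and $t=1$, and $(s_1,s_2)$ goes from $(1,0)$ to $(0,1)$.
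\end{lemma}

\begin{proof}
Let $\tau_i=i/n$. For $i=1,\dots,n$ we pass from $(s_1^2,s_2^2)=(1-\tau_{i-1},\tau_{i-1})$ to $(1-\tau_i,\tau_i)$, with $\alpha_1=\alpha_2=0$ at both ends. Put $h_1=\varepsilon_i\sqrt{1-\tau_{i-1}}$ and $h_2=\varepsilon_i\sqrt{\tau_i}$, where $\varepsilon_i>0$ is fixed by $2h_1h_2=1/n$. Since $\tau_i(1-\tau_{i-1})\ge1/n$, we have $\varepsilon_i^2\le1/(2\sqrt n)\le\varepsilon^2$ for large $n$.

The passage consists of four moves. In each move, those of $\alpha_j,s_j$ that are not mentioned stay constant, and the $\gamma_j$ that is not mentioned is zero.
\begin{itemize}
\item[(a)] Raise $\alpha_1$ from $0$ to $h_1$, with $\gamma_1=\alpha_1'/s_1$.
\item[(b)] Raise $s_2$ to $\sqrt{\tau_i}$, with $\alpha_2=(s_2^2-\tau_{i-1})/(2h_1)$ and $\gamma_2=s_2'/h_1$. At the end $\alpha_2=h_2$.
\item[(c)] Lower $s_1$ to $\sqrt{1-\tau_i}$, with $\alpha_1=(s_1^2-1+\tau_i)/(2h_2)$ and $\gamma_1=s_1'/h_2$. At the end $\alpha_1=0$.
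\item[(d)] Lower $\alpha_2$ to $0$, with $\gamma_2=\alpha_2'/s_2$.
\end{itemize}
Each move takes time $1/(4n)$. The quantity raised or lowered is smooth, monotone, and constant near the ends of the move. The differential equations then hold.

Put $\beta_j=\alpha_j/s_j$ where $s_j>0$, and $\beta_j=0$ elsewhere. In (b) and (c) the varying $\beta_j$ is an increasing function of $s_j$ with largest value $\varepsilon_i$. So $0\le\beta_j\le\varepsilon_i$ throughout the passage. A function $s_j$ leaves or reaches zero only in the first move (b) and the last move (c). There $\beta_2=s_2/(2h_1)$ and $\beta_1=s_1/(2h_2)$ respectively, so the $\beta_j$ are smooth. Finally, $s_j=0$ implies $s_j'=0$, and hence $\gamma_j=0$.
\end{proof}

Below, $\{i,j\}=\{1,2\}$. Choose $\varepsilon$ so small that $\varepsilon^2|\cT k_j|<\cT k_i$ on $E_j$ for $j=1,2$. Then
$$g_j=(\cT k_i+\beta_j^2\,\cT k_j)^{1/2}$$
is smooth and positive on $E_j\times[0,1]$. Define
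$$
k=\alpha_jk_j,\qquad w=s_j\sqrt{k_j}\,g_j,\qquad\Omega=\gamma_j\sqrt{k_j}/g_j\qquad\text{on }E_j,
$$
and let all three vanish outside $E_1\cup E_2$. These functions are smooth, and $\Omega w=\gamma_js_jk_j=\partial_tk$. On $E_j$ we have $w^2=k_j(s_j^2\cT k_i+\alpha_j^2\cT k_j)$, so
$$
w\,\partial_tw=\gamma_js_jk_j(\alpha_i\cT k_i+\alpha_j\cT k_j)=w\,\Omega\,\cT k .
$$
This proves \eqref{wk} where $w\ne0$. Where $k_j=0$ or $s_j=0$, both $\partial_tw$ and $\Omega$ vanish, so \eqref{wk} holds there too.

At $t=0$ and $t=1$ we have $k=0$, and $w^2$ equals $k_1\cT k_2$ and $k_2\cT k_1$ respectively. By \eqref{match}, $w(x,1)=2^{5/2}w(2x,0)$. This means $V(x,1)=2^{3/2}V(2x,0)$, and Proposition \ref{inv} is proved.

\section{Proof of Theorem \ref{blow}}

Fix $b_0$ and $V$ from Proposition \ref{inv}, normalised so that $V_0=V(\cdot,0)$ has unit norm in $L_2(\R^3)$. Let $\cE f(x)=2^{-3/2}f(x/2)$. This operator is unitary in $L_2(\R^3)$, and $\cE V(\cdot,1)=V_0$. For $0<\nu\le1/2$ consider
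\begin{equation}\label{visc}
\partial_tu+P(b_0\cdot\nabla u)=\nu\Delta u,\qquad\dv u=0\qquad\text{in }\R^3\times\,]0,1[.
\end{equation}
This problem is well posed in every $W^k_2(\R^3)$. Define solutions $u_0,u_1,\dots$ by
$$
u_0(0)=V_0,\qquad u_{n+1}(0)=\cE u_n(1).
$$
The pressure in \eqref{visc} is $q=(-\Delta)^{-1}\dv\dv(u\otimes b_0)$, also when $\nu=0$. Hence
\begin{equation}\label{press}
|\nabla^jq(x,t)|\le C|x|^{-3-j}\|u(t)\|_{2,B(2)}\qquad\text{for }|x|\ge4,\ j=0,1,2 .
\end{equation}

Let $\cQ=B(8)\times\,]0,1[$. The main point is that, in $\cQ$, the exponential rate of decay of the sequence $u_n$ is at most of order $\nu$.

\begin{lemma}\label{slow}
There are $K,\nu_0>0$ such that for all $0<\nu\le\nu_0$
\begin{equation}\label{series}
\sum_{n=0}^\infty e^{K\nu n}\|u_n\|_{2,\cQ}=\infty .
\end{equation}
\end{lemma}

For scalar equations with a large drift, slow decay is governed by the $W^1_2$ eigenfunctions of the inviscid flow; see Berestycki, Hamel \& Nadirashvili \cite{BHN} and Constantin, Kiselev, Ryzhik \& Zlato\v s \cite{CKRZ}. We follow that principle. In our case there is no maximum principle, and the dilation $\cE$ carries energy to spatial infinity.

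Let $\cN$ be the space of complex solenoidal fields $\Phi\in L_2(0,1;W^1_2(\R^3))$ with
$$
\partial_t\Phi+P(b_0\cdot\nabla\Phi)=0,\qquad\Phi(0)=\cE\Phi(1).
$$
It is closed in $L_2(0,1;W^1_2(\R^3))$ and contains $V$. Write $\langle\cdot,\cdot\rangle$ for the scalar product of $L_2(\R^3)$. For $\Phi,\Psi\in\cN$ the number $(\Phi,\Psi)=\langle\Phi(t),\Psi(t)\rangle$ does not depend on $t$. Put $\|\Phi\|^2=(\Phi,\Phi)$ and
$$a(\Phi,\Psi)=\int_0^1\langle\nabla\Phi,\nabla\Psi\rangle\,dt.$$

\begin{lemma}\label{decay}
Every $\Phi\in\cN$ satisfies
$$
\sup_t\int(1+|x|)|\Phi|^2dx\le C\|\Phi\|^2,\qquad\int_0^1\!\!\int(1+|x|)|\nabla\Phi|^2dx\,dt<\infty .
$$
The embedding of $\cN$ into $L_2(\R^3\times\,]0,1[)$ is compact.
\end{lemma}

\begin{proof}
Let $A_k=\{2^k<|x|<2^{k+1}\}$ with $k\ge2$. There $\partial_t\Phi=-\nabla q$, so \eqref{press} gives
$$
\|\Phi(t)-\Phi(0)\|_{W^1_2(A_k)}\le C2^{-5k/2}\|\Phi\| .
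$$
The condition $\Phi(0)=\cE\Phi(1)$ gives
$$
\|\Phi(0)\|_{2,A_{k+1}}=\|\Phi(1)\|_{2,A_k},\qquad\|\nabla\Phi(0)\|_{2,A_{k+1}}=\tfrac12\|\nabla\Phi(1)\|_{2,A_k}.
$$
So consecutive terms of the sequence $\|\Phi(0)\|_{2,A_k}$ differ by at most $C2^{-5k/2}\|\Phi\|$. The sequence tends to zero, and therefore $\|\Phi(t)\|_{2,A_k}\le C2^{-5k/2}\|\Phi\|$. For the gradient, induction on $k$ gives $\|\nabla\Phi(t)\|_{2,A_k}\le C(\Phi)2^{-k}$. Both weighted bounds follow. The equation bounds $\partial_t\Phi$ in $L_2$ by $\nabla\Phi$, so compactness follows from Rellich's theorem and the first weighted bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slow}]
By Lemma \ref{decay}, the form $a$ on $\cN$ has a discrete set of nonnegative eigenvalues with respect to $(\cdot,\cdot)$, and a complete system of eigenvectors. Since $V\ne0$, we can fix $\mu\ge0$ and $\Phi_*\in\cN$ with
\begin{equation}\label{eig}
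a(\Psi,\Phi_*)=\mu(\Psi,\Phi_*)\quad\text{for all }\Psi\in\cN,\qquad(V,\Phi_*)\ne0 .
\end{equation}
Fix $K>\mu$ that is not an eigenvalue. Suppose that the series \eqref{series} converges for a sequence of values $\nu\to0$. We derive a contradiction in three steps. Constants may depend on $K$ but not on $\nu$.

\smallskip
\emph{Step 1: a weighted energy estimate.} Let $\sigma=8K\nu\le1$ and
$$
\omega(x,t)=\min\{1,(2^{3-t}/|x|)^\sigma\}.
$$
Then $\omega=1$ for $|x|\le4$, and
$$
\frac1{1+|x|}\le\omega\le1,\qquad|\nabla\omega|\le\frac\sigma4\,\omega,\qquad\partial_t\omega\le-\sigma\log2\,(\omega-1_{B(8)}).
$$
Since $\omega(2x,0)=\omega(x,1)$, we also have
\begin{equation}\label{isom}
\int\omega(x,0)|\cE f|^2dx=\int\omega(x,1)|f|^2dx .
\end{equation}
For a complex finite energy solution $u$ of \eqref{visc}, put
$$y_u^2(t)=\int\omega|u|^2dx,\qquad e_u(t)=\int\omega|\nabla u|^2dx.$$
As $b_0\cdot\nabla\omega=0$, the energy identity reads
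$$
(y_u^2)'+2\nu e_u=\int\partial_t\omega\,|u|^2dx+2\operatorname{Re}\int(q\,\overline{u_j}-\nu\,\overline{u_i}\,u_{i,j})\,\omega_{,j}\,dx .
$$
By \eqref{press} and Young's inequality, the last term is at most $\nu e_u+\frac\sigma8y_u^2+C\sigma\|u(t)\|^2_{2,B(2)}$. Hence
$$(y_u^2)'+\frac\sigma2y_u^2+\nu e_u\le C\sigma\|u(t)\|_{2,B(8)}^2.$$
Integration gives
\begin{gather}
y_u^2(1)\le e^{-4K\nu}y_u^2(0)+C\nu\|u\|_{2,\cQ}^2,\label{en1}\\
y_u^2(t)+\nu\int_0^te_u\,dt'\le y_u^2(0)+C\nu\|u\|_{2,\cQ}^2 .\label{en2}
\end{gather}

\emph{Step 2: a generating function.} Put $\|u\|_*^2=\sup_ty_u^2(t)+\int_0^1e_u\,dt$. By \eqref{isom} and \eqref{en1},
$$y_{u_{n+1}}(0)\le e^{-2K\nu}y_{u_n}(0)+C\|u_n\|_{2,\cQ}.$$
Our assumption and \eqref{en2} then imply $\sum_ne^{K\nu n}\|u_n\|_*<\infty$. So the series
$$
U=U^\zeta=\nu\sum_{n=0}^\infty e^{\nu\zeta n}u_n
$$
converges in $\|\cdot\|_*$, uniformly in the complex disc $|\zeta|\le K$. Its sum satisfies \eqref{visc}, \eqref{en1} and \eqref{en2}, because the partial sums do. Moreover,
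\begin{equation}\label{bc}
U(0)=\nu V_0+e^{\nu\zeta}\cE U(1).
\end{equation}
By \eqref{isom} and \eqref{bc}, $y_U(0)\le\nu+e^{K\nu}y_U(1)$. Hence
\begin{equation}\label{back}
y_U^2(0)\le e^{3K\nu}y_U^2(1)+C\nu .
\end{equation}
Let $\Lambda=1+\|U\|^2_{2,\cQ}$. From \eqref{en1} and \eqref{back} we get $(1-e^{-K\nu})y_U^2(0)\le C\nu\Lambda$. So $\sup_ty_U^2\le C\Lambda$ by \eqref{en2}. Now \eqref{back} gives $y_U^2(0)-y_U^2(1)\le C\nu\Lambda$, and \eqref{en2} with $t=1$ gives $\int_0^1e_U\,dt\le C\Lambda$. Thus, uniformly in $\nu$ and $|\zeta|\le K$,
\begin{equation}\label{apriori}
\|U\|_*\le C(1+\|U\|_{2,\cQ}).
\end{equation}

For $\Phi\in\cN$ we have $\frac d{dt}\langle u_n,\Phi\rangle=-\nu\langle\nabla u_n,\nabla\Phi\rangle$. We integrate in $t$ and sum in $n$, which Lemma \ref{decay} permits. Using $\Phi(0)=\cE\Phi(1)$ and \eqref{bc}, we find
\begin{equation}\label{pair}
a(U,\Phi)=\frac{1-e^{-\nu\zeta}}\nu\,\langle U(0),\Phi(0)\rangle+e^{-\nu\zeta}(V,\Phi).
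\end{equation}

\emph{Step 3: the limit $\nu\to0$.} Let
$$m_\nu=1+\max_{|\zeta|\le K}\|U^\zeta\|_{2,\cQ}.$$
Passing to a subsequence, we may assume that $1/m_\nu\to\kappa\in[0,1]$. Take any points $\zeta_\nu\to\zeta$ of the disc and put $W_\nu=U^{\zeta_\nu}/m_\nu$. By \eqref{apriori}, $\|W_\nu\|_*\le C$. By \eqref{visc}, $\partial_tW_\nu$ is bounded in $L_2(0,1;W^{-1}_2(B(R)))$ for every $R$.

By the Aubin--Lions lemma, a subsequence of $W_\nu$ converges to some $W$ strongly in $L_2(B(R)\times\,]0,1[)$ for every $R$. In addition, $\nabla W_\nu$, $W_\nu(0)$ and $W_\nu(1)$ converge weakly to $\nabla W$, $W(0)$ and $W(1)$ in the $L_2$ spaces with weight $(1+|x|)^{-1}$. Since $\omega\to1$ locally uniformly, lower semicontinuity gives $W\in L_2(0,1;W^1_2(\R^3))$. The limits of \eqref{visc} and \eqref{bc} show that $W\in\cN$. By Lemma \ref{decay} we may pass to the limit in \eqref{pair}:
\begin{equation}\label{limit}
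a(W,\Phi)=\zeta\,(W,\Phi)+\kappa\,(V,\Phi)\qquad\text{for all }\Phi\in\cN .
\end{equation}

If $\kappa>0$, take $\zeta_\nu=\mu$ and $\Phi=\Phi_*$. Then \eqref{limit} contradicts \eqref{eig}.

If $\kappa=0$, take for $\zeta_\nu$ a point where the maximum defining $m_\nu$ is attained. As $U^\zeta$ is holomorphic in $\zeta$, we may choose $|\zeta_\nu|=K$, and we may assume that $\zeta_\nu$ converges. Then $\|W\|_{2,\cQ}=1$, so \eqref{limit} says that $\zeta$ is an eigenvalue of $a$. Eigenvalues are nonnegative, so $\zeta=K$. This contradicts the choice of $K$.
\end{proof}

We now assemble the solution. Let $\nu\le\min\{\nu_0,1/2,1/(8K)\}$, and put
$$t_n=-4^{-n},\qquad r_n=2^{-n}\sqrt{3/(4\nu)},$$
so that $t_{n+1}-t_n=\nu r_n^2$. For $t_n\le t<t_{n+1}$ define
$$
v(x,t)=r_n^{-3/2}u_n\Big(\frac x{r_n},\frac{t-t_n}{\nu r_n^2}\Big),\qquad
b(x,t)=\frac1{\nu r_n}\,b_0\Big(\frac x{r_n},\frac{t-t_n}{\nu r_n^2}\Big).
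$$
Let $q=(-\Delta)^{-1}\dv\dv(v\otimes b)$ and $d_{jl}=\Delta^{-1}(b_{j,l}-b_{l,j})$. The relation $u_{n+1}(0)=\cE u_n(1)$ makes $v$ continuous at each $t_n$, and $b$ vanishes near these times. So we have a smooth solution of \eqref{sys}, \eqref{drift} in $\R^3\times[-1,0[$.

For $t_n\le t<t_{n+1}$ we have $|x|+\sqrt{-t}\le3r_n$ on the support of $b$. By scaling, (i) holds with $M=C_3/\nu$, where $C_3$ depends only on $b_0$. Property (ii) follows from the energy identity and the bound $\|q(t)\|_2\le C\|b(t)\|_3\|v(t)\|_6$.

To prove (iii), let $p=2+3K\nu<3$ and $\delta=1/2-1/p\ge K\nu/2$. We have
$$
\|u_n\|^2_{2,\cQ}=\frac1{\nu r_n^2}\int_{t_n}^{t_{n+1}}\!\!\int_{B(8r_n)}|v|^2dx\,dt .
$$
If $v\in L_{p,\infty}(Q(r))$, H\"older's inequality gives $\|u_n\|_{2,\cQ}=O(2^{-3\delta n})$. If $\nabla v\in L_p(Q(r))$, then $v\in L_p(-r^2,0;L_{3p/(3-p)}(B(r)))$ by (ii) and the Sobolev inequality, and H\"older's inequality gives $\|u_n\|_{2,\cQ}=O(2^{-5\delta n})$. Since $3\delta\log2>K\nu$, either bound contradicts Lemma \ref{slow}. Taking $\nu=C_3/M$ and $C_0=3KC_3$ completes the proof of Theorem \ref{blow}.

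\section{Appendix I}

This appendix proves \eqref{linp}. For $2\le p\le4$ it follows from \eqref{Dbound} and \eqref{Sbound}, so let $p\ge4$. Extend $d$ and $G$ by zero in time, regard $\cS_1$ as a multiplier on $\R^4$, and put $f=\cS_1\cD G=\cS_1(DG)\in L_p(\R^4)$.

The kernel $\mathcal K$ of $\cS_1$ vanishes for $t<0$. For $t>0$ it consists of second spatial derivatives of the Oseen tensor, so by \cite{So}
$$
|\nabla^j\partial_t^l\mathcal K(x,t)|\le C_{jl}(|x|+\sqrt t)^{-5-j-2l}.
$$
Let $E_0=E'\times J$ be a parabolic dyadic cube, with side $r$ and $|J|=r^2$. Let $E_k$ be the concentric parabolic cube with side $2^kr$. Put $\bar d=d-[d]_{E'}(t)$. Since $G$ is a gradient, $f=\cS_1(\bar DG)$. The H\"older and John--Nirenberg inequalities give
$$
(|\bar DG|^2)_{E_k}^{1/2}\le C(k+1)\Gamma m,\qquad m=\inf_{E_0}\mathcal M(|G|^3)^{1/3},
$$
where $\mathcal M$ is the non-centred parabolic maximal operator.

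By the $L_2$ bound for $\cS_1$, the part of $\bar DG$ in $E_2$ contributes at most $C\Gamma m$ to the mean oscillation of $f$ on $E_0$. For $z,z'\in E_0$ and $\zeta=(y,\tau)\in E_{k+1}\setminus E_k$ with $k\ge2$, we have
$$
|\mathcal K(z-\zeta)-\mathcal K(z'-\zeta)|\le C|E_k|^{-1}\big(2^{-k}+1_J(\tau)\big).
$$
The last term accounts for the jump of $\mathcal K$ at $t=0$. The set $\{\tau\in J\}$ has relative measure $4^{-k-1}$ in $E_{k+1}$. So by the Cauchy--Schwarz inequality, the part of $\bar DG$ in $E_{k+1}\setminus E_k$ contributes at most $C(k+1)2^{-k}\Gamma m$. Summing in $k$, we find that the dyadic sharp function satisfies $f^\#\le C\Gamma\mathcal M(|G|^3)^{1/3}$. Hence $\|f^\#\|_p\le C\Gamma\|G\|_p$, uniformly for $p\ge4$.

It remains to use the Fefferman--Stein inequality \cite{FS} in the form $\|f\|_p\le Cp\|f^\#\|_p$. We recall why the constant is linear in $p$. Let $f^*$ be the dyadic maximal function. On each maximal cube of $\{f^*>\lambda\}$, apply the weak type estimate to $f$ minus its mean over the parent cube. This gives
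$$
|\{f^*>(1+1/p)\lambda,\ f^\#\le\gamma\lambda\}|\le32\,p\gamma\,|\{f^*>\lambda\}| .
$$
Integration in $\lambda$ yields $(e^{-1}-32p\gamma)\|f^*\|_p^p\le\gamma^{-p}\|f^\#\|_p^p$, and we take $\gamma=1/(200p)$.

\section{Appendix II}

Here we justify Remark \ref{sharp}. The example is a skew-symmetric version of Kellogg's checkerboard \cite{Ke}. For sharp exponents for planar scalar equations with two non-symmetric phases, see Nesi, Palombaro \& Ponsiglione \cite{NPP}.

Given $\Gamma>0$, define $\alpha\in\,]0,1[$ by $\cot(\alpha\pi/2)=\Gamma$. Let $(\rho,\phi)$, $|\phi|\le\pi$, be polar coordinates in the $(x_1,x_2)$ plane. Put
\begin{gather*}
v=\rho^\alpha g(\phi)\,e_3,\qquad g(\phi)=\sin\big(\alpha(\pi/2-|\phi|)\big),\qquad q=0,\\
d_{12}=-d_{21}=-\Gamma\operatorname{sign}(x_1x_2),
\end{gather*}
and let the other entries of $d$ vanish. The mean oscillation of $d$ on any ball is at most $\Gamma$.

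In each quadrant $v_3$ is harmonic and $d$ is constant, so the flux $(I+d)\nabla v_3$ is solenoidal there. Its angular component is $\rho^{\alpha-1}(g'-\alpha d_{12}g)$. By the choice of $\alpha$, this vanishes on both sides of $\phi=0$ and of $\phi=\pi$. It is continuous across $\phi=\pm\pi/2$, where $g=0$. The flux across $\{\rho=\epsilon\}$ is $O(\epsilon^\alpha)$. Hence $v$ is a stationary weak solution of \eqref{sys}.

We have $|\nabla v|=\alpha\rho^{\alpha-1}$. So $\nabla v\notin L_p(Q(1))$ for
$$
p=\frac2{1-\alpha}=\frac\pi{\arctan\Gamma}\le2+\frac4\Gamma .
$$

Finally, $\|\nabla v\|^2_{2,Q(5)}\le C\alpha\le C/\Gamma$. On the part of $Q(1)$ where $\rho<e^{-1/\alpha}$ and $|x_3|<1/2$, the integral of $|\nabla v|^2$ equals $\pi e^{-2}\alpha$. For large $\Gamma$, the logarithm in Corollary \ref{log} is at least $1/\alpha$ there. So the left-hand side in Corollary \ref{log} is at least $\pi e^{-2}$, and the factor $1+\Gamma$ cannot be replaced by $o(\Gamma)$.

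\end{document}
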